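\documentclass[a4paper,12pt]{article}

\usepackage{amsmath, amsthm, amssymb, a4wide, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sprod}{\mathop{{\prod}^{*}}}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\mr}{mr}
\DeclareMathOperator{\bias}{bias}

\title{A short proof of the equidistribution of high-rank polynomials on restricted alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gowers and Karam proved that a polynomial of degree $d<p$ over $\F_p$ that has bias at least $\epsilon$ on a product set $S^n$ agrees on that set with a polynomial of bounded rank. Their proof rests on two substantial theorems about the partition rank of tensors. We give a short self-contained proof that uses neither, and that bounds the rank by a polynomial in $\log(1/\epsilon)$. In particular, the case $S=\F_p$, which goes back to Green and Tao, is proved rather than assumed.
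\end{abstract}

\tableofcontents

\section{Introduction}

A polynomial of low degree over $\F_p$ can fail to be equidistributed only for an algebraic reason. This principle was established by Green and Tao \cite[Theorem 1.7]{GT} in the following form. Throughout the paper $p$ is a prime and $\chi$ is a non-trivial additive character of $\F_p$.

\begin{theorem}\label{green-tao}
Let $1\le d<p$ and $\epsilon>0$. Every polynomial $P:\F_p^n\to\F_p$ of degree $d$ with $|\E_{x\in\F_p^n}\chi(P(x))|\ge\epsilon$ is a function of $O_{p,\epsilon}(1)$ polynomials of degree less than $d$.
\end{theorem}

Kaufman and Lovett \cite{KL} extended this to all degrees. Gowers and Karam \cite{GK} extended it in a different direction, by confining the variables to a subset $S$ of $\F_p$. The conclusion must then allow for polynomials that vanish on $S^n$, as one sees from $\sum_ix_i(x_i-1)$ when $S=\{0,1\}$. The purpose of this paper is to give a simple proof of their theorem, and we begin by recalling their definitions.

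\begin{definition}
For a non-empty set $S\subset\F_p$ and a polynomial $P\in\F_p[x_1,\dots,x_n]$, the \emph{bias} of $P$ on $S^n$ is $\bias_{\chi,S}P=\E_{x\in S^n}\chi(P(x))$.
\end{definition}

\begin{definition}
Let $P$ have degree at most $d$. Its \emph{degree-$d$ rank} $\rk_dP$ is $0$ if $d=0$, and is the number of variables that occur in $P$ if $d=1$. If $d\ge2$, it is the least $r$ for which
\[P=Q_1R_1+\dots+Q_rR_r\]
with $\deg Q_j<d$, $\deg R_j<d$ and $\deg Q_j+\deg R_j\le d$ for every $j$. We set
\[\rk_{d,S}P=\min_{P'}\rk_dP'\qquad\text{and}\qquad\rk_SP=\min_{P'}\rk_{\deg P'}P',\]
where $P'$ ranges over the polynomials of degree at most $d$ that agree with $P$ on $S^n$.
\end{definition}

Here is the main theorem of Gowers and Karam \cite[Theorem 1.4]{GK}, with an explicit bound in place of their function $H_{p,d,S}(\epsilon)$.

\begin{theorem}\label{main}
For every prime $p$ there is a constant $C_p$ with the following property. Let $1\le d<p$, let $S\subset\F_p$ be non-empty, and let $0<\epsilon\le1$. If $P:\F_p^n\to\F_p$ is a polynomial of degree $d$ with $|\bias_{\chi,S}P|\ge\epsilon$, then both $\rk_{d,S}P$ and $\rk_SP$ are at most
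\[C_p\big(1+\log(1/\epsilon)\big)^{(d-1)!}.\]
\end{theorem}

The polynomial $P'$ that we find has the least degree of all those that agree with $P$ on $S^n$. The statement in \cite{GK} also records the inequality $\rk_{d,S}P\le\rk_SP$. Provided that $P$ is not constant on $S^n$, this is immediate from the definitions, since a polynomial of degree less than $d$ has degree-$d$ rank at most $1$.

\subsection{Background and outline of the proof}

The proof in \cite{GK}, which is the only earlier proof of the full theorem that we know of, quotes two results. One says that a biased multilinear form has bounded partition rank. Polynomial bounds for this were found by Janzer \cite{Janzer} and Mili\'cevi\'c \cite{Milicevic}, a quasi-linear bound by Moshkovitz and Zhu \cite{MZ}, and a linear bound in a recent preprint of Chen and Ye \cite{CY}. (So when $S=\F_p$, better bounds than ours are known.) The other is a theorem of Karam \cite{Karam}: if a tensor has high partition rank however its entries with a repeated index are altered, then it has high partition rank on some product of disjoint sets. To bring these results to bear on $S^n$, Gowers and Karam also prove a sumset inequality and an equidistribution theorem for combinations of multilinear forms evaluated at different powers of the variables.

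We replace all of this by the study of one quantity. Take the monomials of $P$ that involve the greatest number of variables, and regard them as the edges of a hypergraph, weighted by their coefficients. Roughly speaking, the \emph{matching rank} is the largest $m$ for which some set of vertices has a non-zero weighted count, in $\F_p$, of partitions into $m$ edges. It behaves much as the size of the largest non-zero minor does for a matrix. If it is small, then expanding around a largest non-zero count writes our monomials as a short sum of products. If it is large, then a dimension count shows that it usually stays large when we take a difference in a suitable set of variables, and induction shows that the bias is exponentially small.

Several of the ingredients have precedents. From \cite{GK} we take the sorting of monomials by their number of variables, the base case, the use of Cauchy--Schwarz across a partition of the coordinates, and the Fourier expansion in the last step. Indeed, Section \ref{general} is a streamlined form of the induction in \cite[Section 5]{GK}. Lemma \ref{decomposition} is a version of an argument of Draisma and Karam \cite[Section 2]{DK}, itself inspired by work of Snowden. They expand an equation that they obtain by counting dimensions, whereas our equation is explicit. For bilinear forms the matching rank is the permanent rank studied by Yu \cite{Yu}. Amanov and Yeliussizov \cite{AY} showed that in positive characteristic a non-zero hyperdeterminant, which is a signed count of matchings, forces the partition rank to be large. Finally, the exponential that we use is the classical one for divided powers, and Lemma \ref{random} ends with a standard dimension count of the kind used by Smolensky \cite{Smolensky}. What we believe to be new is the direct bound for the bias in terms of the matching rank, which is Proposition \ref{equidistribution}. None of the results just mentioned is assumed below.

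Section \ref{matching} defines the matching rank and treats the case where it is small. Section \ref{high} treats the case where it is large. In Section \ref{general} we combine the two to prove Theorem \ref{main}.

\section{The matching rank of a polynomial}\label{matching}

Theorem \ref{main} is trivial if $|S|=1$, so from now on we fix $S$ with $|S|\ge2$, and we abbreviate $\bias_{\chi,S}$ to $\bias$.

\subsection{The disjoint product}

The \emph{width} of a monomial is the number of distinct variables in it, and the width of a polynomial is the greatest width of any of its monomials. A polynomial is \emph{reduced} if it has degree less than $|S|$ in each variable. Taking remainders modulo the polynomials $\prod_{a\in S}(x_i-a)$, we see that every polynomial agrees on $S^n$ with a reduced one, its \emph{reduction}, which is unique by interpolation. Passing to the reduction increases neither the degree nor the width.

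Let $\cA$ be the space of reduced polynomials, and let $\cA_k$ be the span of the reduced monomials of width exactly $k$. For reduced monomials $\lambda$ and $\mu$, set
\[\lambda*\mu=\begin{cases}\lambda\mu&\text{if $\lambda$ and $\mu$ have no variable in common,}\\0&\text{otherwise,}\end{cases}\]
and extend bilinearly. This makes $\cA$ a commutative and associative algebra with $\cA_j*\cA_k\subset\cA_{j+k}$. We write $\sprod$ and $g^{*s}$ for products and powers in this algebra, so $x_i^s$ keeps its usual meaning. Since $\mu*\mu=0$ for every monomial $\mu\ne1$, and the $p$th power map is additive,
\begin{equation}\label{frobenius}
g^{*p}=0\quad\text{whenever $g$ has zero constant term.}
\end{equation}

If $f=\sum_{\mu\ne1}c_\mu\mu\in\cA$ has zero constant term, we define
\[\exp f=\sprod_{\mu\ne1}(1+c_\mu\mu).\]
Because $(1+c\mu)*(1+c'\mu)=1+(c+c')\mu$, we have
\begin{equation}\label{additive}
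\exp(f+g)=\exp f*\exp g,
\end{equation}
and in particular $\exp f$ is invertible. It is also clear that
\begin{equation}\label{star}
\exp f=1+f\quad\text{if some variable occurs in every monomial of $f$.}
\end{equation}

\begin{definition}
Let $k\ge1$ and $f\in\cA_k$. Write $f^{[j]}$ for the component of $\exp f$ in $\cA_{jk}$, that is, the sum of the $*$-products of all sets of $j$ terms of $f$. Thus $\exp f=1+f+f^{[2]}+\cdots$. The \emph{matching rank} $\mr f$ is the largest $m\ge0$ with $f^{[m]}\ne0$.
\end{definition}

For example, $x_1x_2+x_3x_4+\dots+x_{2m-1}x_{2m}$ has matching rank $m$. On the other hand, if $p$ is odd and $f=\sum_{i<j}x_ix_j$, then each multilinear monomial of width $2m$ has coefficient $1\cdot3\cdots(2m-1)$ in $f^{[m]}$, so $\mr f<p/2$ however large $n$ is. This reflects the factorization $f=\frac12(\sum_ix_i)*(\sum_ix_i)$.

\subsection{Polynomials with low matching rank}

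The next lemma shows that low matching rank always has an explanation of this kind.

\begin{lemma}\label{decomposition}
Let $2\le k\le d$, and let $f\in\cA_k$ have degree at most $d$ and matching rank $m$. Then
\[f=Q_1*R_1+\dots+Q_r*R_r\]
for some $r\le2d(kpm)^{k-1}$, where for each $j$ we have $\deg Q_j+\deg R_j\le d$, and $Q_j$ and $R_j$ are non-zero elements of $\cA_{k_j}$ and $\cA_{k-k_j}$ for some $0<k_j<k$.
\end{lemma}

\begin{proof}
If $m=0$ then $f=0$, so suppose that $m\ge1$. Choose a monomial $\mu$ with coefficient $c\ne0$ in $f^{[m]}$, and let $W$ be the set of its $km$ variables. Let $\cB\subset\cA$ be the subalgebra of polynomials that involve no variable from $W$. Each element of $\cA$ is uniquely a combination of reduced monomials $\lambda$ in the variables of $W$, with coefficients in $\cB$. In particular we may write
\[f=h+\sum_{\lambda\ne1}\lambda*f_\lambda\qquad(h,f_\lambda\in\cB),\]
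where $h\in\cA_k$, and $f_\lambda\in\cA_{k-j}$ if $\lambda$ has width $j\le k$. By \eqref{additive} and \eqref{star},
\[\exp(-h)*\exp f=\sprod_{\lambda\ne1}(1+\lambda*f_\lambda).\]

We compare the coefficients of $\mu$, which are elements of $\cB$. No monomial of $\exp f$ is wider than $\mu$, so the coefficient of $\mu$ in $\exp f$ is just the constant $c$. The left-hand side therefore gives $c\exp(-h)$, while the right-hand side gives a sum of $*$-products of the $f_\lambda$. Taking components in $\cA_k$, we find that $-ch$ is a sum of $*$-products of the $f_\lambda$, each of width $k$. Every such product has a non-constant factor $f_\lambda$, and then both $\lambda$ and $f_\lambda$ have width between $1$ and $k-1$.

As for $f-h$, each of its monomials is the $*$-product of a power $x_i^s$, with $x_i\in W$ and $1\le s<|S|$, and a monomial of width $k-1$. There are at most $N=kpm$ such powers, and hence at most $N^{k-1}$ monomials $\lambda$ of width between $1$ and $k-1$. Collecting terms with the same factor $f_\lambda$ or $x_i^s$, we express $f$ as a sum of at most $2N^{k-1}$ products $Q*R$ with the required widths.

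To obtain the condition on degrees, replace each $Q*R$ by $\sum_{a=1}^{d-1}Q^{(a)}*R^{(\le d-a)}$, where the superscripts select the terms of the indicated degrees. This deletes precisely the terms of $Q*R$ of degree greater than $d$, so the total is still $f$. Finally, discard any zero products.
\end{proof}

\section{Equidistribution of polynomials with high matching rank}\label{high}

\subsection{Two lemmas on non-zero products}

Our first lemma says that if some polynomials have a non-zero $*$-product, then the sum of a random subset of them is very likely to have high matching rank. Only the coefficients $0$ and $1$ are needed, which is why restricting the alphabet will cause no difficulty.

\begin{lemma}\label{random}
Let $k\ge1$, and let $f_0,f_1,\dots,f_m\in\cA_k$ satisfy $f_1*\dots*f_m\ne0$. For $u\in\{0,1\}^m$ put $h_u=f_0+u_1f_1+\dots+u_mf_m$. Then for every $0<\theta<1$,
\[\E_{u\in\{0,1\}^m}\,\theta^{\mr h_u}\le\Big(\frac{1+\theta}2\Big)^{m/p}.\]
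\end{lemma}

\begin{proof}
Let $g_i=\exp f_i-1$, and for a vector $\alpha$ of $m$ non-negative integers write $g^{*\alpha}=\sprod_ig_i^{*\alpha_i}$. Order these vectors by the sum of their entries, breaking ties lexicographically. This total order is preserved by translations. If $g^{*\alpha}\ne0$, then every $\alpha_i$ is less than $p$, by \eqref{frobenius}. Also $g_1*\dots*g_m\ne0$, since its component in $\cA_{km}$ is $f_1*\dots*f_m$. So there is a greatest $\alpha$ with $g^{*\alpha}\ne0$, its entries sum to at least $m$, and its support $I$ has size $l\ge m/p$.

The elements $g^{*v}$ with $v\in\{0,1\}^I$ are linearly independent. Indeed, suppose that $\sum_vc_vg^{*v}=0$, and that $w$ is the least vector with $c_w\ne0$. Multiplying by $g^{*(\alpha-w)}$ kills every other term, by the maximality of $\alpha$, and leaves the contradiction $c_wg^{*\alpha}=0$.

Now fix the coordinates $u_i$ with $i\notin I$, and let $v\in\{0,1\}^I$ consist of the remaining ones. By \eqref{additive}, $\exp h_u$ is the $*$-product of a fixed invertible element with
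\[\sprod_{i\in I}(1+g_i)^{*v_i}=g^{*v}+(\text{a sum of terms $g^{*w}$ with $w\in\{0,1\}^I$ and $w<v$}).\]
The $2^l$ elements $\exp h_u$ are therefore linearly independent as well.

On the other hand, the coefficients of $h_u$ are affine functions of $v$. So for each $r\ge0$ the sum $\sum_{j\le r}h_u^{[j]}$ is a polynomial in $v$ of degree at most $r$ with coefficients in $\cA$, which we may take to be multilinear. Its values lie in the span of those coefficients, a space of dimension at most $\sum_{j\le r}\binom lj$. Whenever $\mr h_u\le r$, its value is $\exp h_u$. Hence
\[|\{v\in\{0,1\}^I:\mr h_u\le r\}|\le\sum_{j\le r}\binom lj\qquad\text{for every }r.\]
This says that $\mr h_u$ stochastically dominates a binomial random variable with parameters $l$ and $1/2$, so $\E_v\theta^{\mr h_u}\le((1+\theta)/2)^l$. Averaging over the coordinates that we fixed gives the result.
\end{proof}

The second lemma supplies non-zero products to which the first can be applied. Given $f\in\cA_k$, a set $X\subset\{1,\dots,n\}$, an index $i\in X$ and $a\in S$, let $f_{X,i}$ be the sum of those terms of $f$ that involve $x_i$ but no other variable indexed by $X$. Let $f_{X,i}(a)\in\cA_{k-1}$ be the result of substituting $a$ for $x_i$ in $f_{X,i}$.

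\begin{lemma}\label{transversal}
Let $2\le k<p$, let $f\in\cA_k$ have matching rank $m\ge1$, and let $a\in S$. Then there are a set $X$ of size $m$ and elements $b_i\in S\setminus\{a\}$, for $i\in X$, such that
\[\sprod_{i\in X}\big(f_{X,i}(b_i)-f_{X,i}(a)\big)\ne0.\]
\end{lemma}

\begin{proof}
Choose a monomial $\mu$ with coefficient $c\ne0$ in $f^{[m]}$, and let $W$ be the set of indices of its variables. Each set of $m$ terms of $f$ that contributes to $c$ partitions $W$ into $m$ blocks of size $k$. For $X\subset W$ of size $m$, the coefficient of $\mu$ in $\sprod_{i\in X}f_{X,i}$ is the sum of those contributions for which $X$ contains exactly one element of each block. Every partition has $k^m$ such sets $X$, so summing over $X$ gives $k^mc$, which is non-zero as $k<p$. We can therefore fix $X$ with $\sprod_{i\in X}f_{X,i}\ne0$.

Write $f_{X,i}=\sum_{s=1}^{|S|-1}x_i^s*q_{i,s}$, where the $q_{i,s}$ involve no variable indexed by $X$. Expanding the product, we find exponents $s_i$ with $\sprod_{i\in X}q_{i,s_i}\ne0$. The polynomial $t\mapsto\sum_s(t^s-a^s)q_{i,s}$ has degree less than $|S|$, so by interpolation its coefficients are linear combinations of its values on $S$. Thus $q_{i,s_i}$ is a linear combination of the differences $f_{X,i}(b)-f_{X,i}(a)$ with $b\in S\setminus\{a\}$. Expanding once more gives the $b_i$.
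\end{proof}

\subsection{The bound for the bias}

We can now prove the main estimate of the paper.

\begin{proposition}\label{equidistribution}
For each $1\le k<p$ there is $\theta_k\in(0,1)$, depending only on $p$ and $k$, with the following property. If $P$ is a reduced polynomial of width at most $k$, and $f$ is its component in $\cA_k$, then
\[|\bias P|\le\theta_k^{\mr f}.\]
\end{proposition}

\begin{proof}
We use induction on $k$. If $k=1$ then $f=\sum_iP_i(x_i)$, where each $P_i$ has zero constant term, and $\exp f=\sprod_i(1+P_i)$. So $\mr f$ is the number of non-zero $P_i$. A non-zero $P_i$ has degree between $1$ and $|S|-1$, so it is not constant on $S$. Then $\E_{a\in S}\chi(P_i(a))$ is an average of at most $p$ values of $\chi$, not all equal. There are finitely many such averages, so their moduli are bounded by some $\theta_1\in(0,1)$ that depends only on $p$. Since $|\bias P|=\prod_i|\E_{a\in S}\chi(P_i(a))|$, the case $k=1$ follows.

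Now let $k\ge2$ and $m=\mr f$. We may assume that $m\ge1$. Fix $a\in S$, and take $X$ and the $b_i$ from Lemma \ref{transversal}. For $y\in S^X$, let $P_y$ be obtained from $P$ by substituting $y_i$ for $x_i$ for each $i\in X$. By the Cauchy--Schwarz inequality,
\[|\bias P|^2\le\E_{x\in S^n}\big|\E_{y\in S^X}\chi(P_y(x))\big|^2=\E_{y,y'\in S^X}\bias(P_y-P_{y'}).\]
The terms of $P$ with no variable indexed by $X$ cancel in $P_y-P_{y'}$, and every other term loses at least one variable. So $P_y-P_{y'}$ is a reduced polynomial of width at most $k-1$, and its component in $\cA_{k-1}$ is
\[h_{y,y'}=\sum_{i\in X}\big(f_{X,i}(y_i)-f_{X,i}(y_i')\big).\]
By the inductive hypothesis, $|\bias P|^2\le\E_{y,y'}\,\theta_{k-1}^{\mr h_{y,y'}}$.

Condition on $y'$, on the set $J=\{i\in X:y_i\in\{a,b_i\}\}$, and on the $y_i$ with $i\notin J$. Then
\[h_{y,y'}=f_0+\sum_{i\in J}u_i\big(f_{X,i}(b_i)-f_{X,i}(a)\big),\]
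where $f_0\in\cA_{k-1}$ is fixed and $u$ is uniformly distributed on $\{0,1\}^J$. The differences in this sum have a non-zero $*$-product, since it is a factor of the product in Lemma \ref{transversal}. By Lemma \ref{random}, the conditional expectation of $\theta_{k-1}^{\mr h_{y,y'}}$ is at most $\eta^{|J|}$, where $\eta=((1+\theta_{k-1})/2)^{1/p}<1$. The elements of $X$ belong to $J$ independently with probability $2/|S|\ge2/p$, so
\[|\bias P|^2\le\E\,\eta^{|J|}\le\big(1-2(1-\eta)/p\big)^m.\]
We may therefore take $\theta_k=(1-2(1-\eta)/p)^{1/2}$.
\end{proof}

\section{The proof of the main theorem}\label{general}

Together, Proposition \ref{equidistribution} and Lemma \ref{decomposition} decompose the widest part of a biased polynomial. It remains to remove that part and repeat. In this section implied constants depend only on $p$, and products written without a star are ordinary products. We shall use two obvious facts, valid for $d\ge2$: the rank $\rk_{d,S}$ is subadditive, and a polynomial $Q$ of degree less than $d$ has $\rk_dQ\le1$, because $Q=Q\cdot1$.

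\begin{proposition}\label{induction}
Let $2\le d<p$, $1\le k\le d$ and $L\ge1$. If $P$ is a reduced polynomial of degree at most $d$ and width at most $k$ with $|\bias P|\ge e^{-L}$, then $\rk_{d,S}P=O(L^{(k-1)!})$.
\end{proposition}

\begin{proof}
We use induction on $k$. Let $f$ be the component of $P$ in $\cA_k$. By Proposition \ref{equidistribution}, $\mr f=O(L)$. If $k=1$, then $P$ is a constant plus $\mr f$ polynomials $P_i(x_i)$, each divisible by its variable $x_i$, so $\rk_dP\le\mr f+1=O(L)$.

If $k\ge2$, then Lemma \ref{decomposition} gives $f=\sum_{j=1}^rQ_j*R_j$ with $r=O(L^{k-1})$. The $Q_j$ and $R_j$ are non-constant and $\deg Q_j+\deg R_j\le d$, so they all have degree less than $d$. The difference $Q_jR_j-Q_j*R_j$ comes from pairs of monomials that share a variable, so it has width less than $k$. It follows that the reduction $P_1$ of $P-\sum_jQ_jR_j$ has width less than $k$ and degree at most $d$, and that
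\[P=P_1+Q_1R_1+\dots+Q_rR_r\qquad\text{on }S^n.\]

For all $s,t\in\F_p$ we have $\chi(st)=p^{-1}\sum_{a,b\in\F_p}\chi(as+bt-ab)$, as one sees by summing over $a$ first. Applying this to each product $Q_jR_j$ gives
\[\bias P=p^{-r}\sum_{a,b\in\F_p^r}\chi(-a\cdot b)\,\bias\Big(P_1+\sum_{j=1}^r(a_jQ_j+b_jR_j)\Big).\]
So for some $a$ and $b$ the polynomial $P_2=P_1+\sum_j(a_jQ_j+b_jR_j)$ satisfies
\[|\bias P_2|\ge p^{-r}e^{-L}=e^{-L'},\qquad\text{where }L'=L+r\log p=O(L^{k-1}).\]
This polynomial is reduced, and has width at most $k-1$ and degree at most $d$. By the inductive hypothesis, $\rk_{d,S}P_2=O((L')^{(k-2)!})=O(L^{(k-1)!})$. Since $P_1-P_2$ has degree less than $d$, we conclude that
\[\rk_{d,S}P\le\rk_{d,S}P_2+1+r=O(L^{(k-1)!}).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $L=1+\log(1/\epsilon)$, let $\bar P$ be the reduction of $P$, and let $d'\le d$ be its degree. Every polynomial that agrees with $P$ on $S^n$ has reduction $\bar P$, and hence has degree at least $d'$. We claim that one of them, $P'$, has degree exactly $d'$ and satisfies $\rk_{d'}P'=O(L^{(d-1)!})$.

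If $\bar P$ is constant, take $P'=\bar P$. If $d'=1$, take $P'=\bar P$ again: then $\rk_1\bar P$ is the matching rank of the linear part of $\bar P$, which is $O(L)$ by Proposition \ref{equidistribution}. If $d'\ge2$, apply Proposition \ref{induction} to $\bar P$, with both $d$ and $k$ replaced by $d'$.

The claim gives the required bound for $\rk_SP$, and also for $\rk_{d,S}P$ if $d'=d$. If $d'<d$, then $\rk_{d,S}P\le\rk_d\bar P\le1$.
\end{proof}

\section{Open problems}

Gowers and Karam conjecture \cite[Section 7]{GK} that their theorem remains true when $d\ge p$. Apart from letting the constants depend on $p$ alone, the hypothesis $d<p$ enters our proof only through the factor $k^m$ in Lemma \ref{transversal}. Their conjecture would therefore follow from a positive answer to the next question.

\begin{question}
Does Proposition \ref{equidistribution} hold for $k\ge p$?
\end{question}

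They also conjecture a bound that is linear in $\log(1/\epsilon)$. Proposition \ref{equidistribution} gives such a bound for the matching rank, but we lose a power in Lemma \ref{decomposition}. Since that is the only non-linear loss in the argument, it would be enough to answer the following question positively.

\begin{question}
Does Lemma \ref{decomposition} hold with $r=O_{p,d}(m)$?
\end{question}

\end{document}
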